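\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cob}{{\mathcal Cob}}
\newcommand{\Kk}{{\mathcal Kh}}
\newcommand{\s}{\mathfrak s}
\newcommand{\fn}{\mathbf n}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kobh}{\operatorname{Kob}_{/h}}
\newcommand{\Komh}{\operatorname{Kom}_{/h}}

\begin{document}

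\title{Functoriality of the colored Khovanov bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Khovanov's categorification of the colored Jones
polynomial is functorial. Over a commutative ring $R$, the $n$--colored
bracket extends to a monoidal functor on framed link cobordisms if and only
if all binomial coefficients $\binom nk$ are invertible in $R$. In that case
the functor is defined on formal complexes, has no sign ambiguity, and does
not depend on the framing of the cobordism. In particular, Khovanov's maps
over $\FF_2$ can be completed to such a functor exactly for the colors
$2^r-1$. We also settle the conjecture of Beliakova and Wehrli on their
deformed brackets: it is true for Lee homology and false for Khovanov
homology.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Kho}, Khovanov categorified the colored Jones polynomial by a
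complex whose terms are the homologies of cables of a link and whose
differentials are induced by annuli. Working over $\FF_2$, he defined maps for
births, deaths and merging saddles, left the splitting saddle unspecified,
and conjectured that such maps give an invariant of framed cobordisms.

Beliakova and Wehrli \cite{BW} lifted this complex to a formal bracket in the
sense of Bar--Natan \cite{BN}, and proved that its isomorphism class is an
invariant of framed colored links. They left open whether this bracket
extends to cobordisms. They also introduced a family of brackets
$\br{\cdot}_{\alpha,\beta}$, in which Khovanov's is the member $(1,0)$, and
assigned maps to movies for the Khovanov homology of the member $(0,1)$ and
the Lee homology of the member $(1,1)$. Their Conjecture 5 says that these
maps are isotopy invariants up to sign.

Since then, the annulus maps have been organized into an action of the
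Temperley--Lieb category \cite{GLW,HRW}. In characteristic zero, Khovanov's
colored homology is the image of a Jones--Wenzl projector under this action
\cite{HRW,RvM}. The closest work to ours is by Qi, Robert, Sussan and Wagner.
Over a field of odd characteristic they color links by tilting modules, and
\cite[Theorem 4.8]{QRSW} states that the resulting homology is functorial for
framed cobordisms. It agrees with Khovanov's colored homology when the
Jones--Wenzl projector exists, and is a different theory otherwise.

In this paper we give a necessary and sufficient condition for
functoriality, valid over every commutative ring and for every member of the
family.

\subsection{Main results}
Let $R$ be a commutative ring. We call a color $n$ \emph{admissible} if
$\binom nk$ is invertible in $R$ for all $0\le k\le n$.

For a set $N$ of colors, let $\Cob_N$ be the following category. Its objects
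are oriented link diagrams with blackboard framing and colors in $N$. Its
morphisms are colored framed oriented cobordisms in $\R^3\times[0,1]$, up to
isotopy relative to the boundary. The bracket of a split union is the tensor
product of the brackets. A functor extending the bracket is called
\emph{monoidal} if it also takes split unions of cobordisms to tensor
products of maps.

We write $\br D=\br D_{1,0}$. This is a complex over the homotopy category
$\Kobh$ of Bar--Natan complexes, and we regard it as an object of the
homotopy category $\Komh(\Kobh)$.

\begin{Thm}\label{one}
Suppose that all colors in $N$ are admissible. Then $D\mapsto\br D$ extends
to a monoidal functor
$$Z:\Cob_N\longrightarrow\Komh(\Kobh).$$
If the components $\Sigma_c$ of $\Sigma$ have colors $n_c$, then $Z(\Sigma)$
has topological degree $\sum_c n_c\chi(\Sigma_c)$. It does not change when the
framing of $\Sigma$ is altered away from $\partial\Sigma$.
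\end{Thm}

For homology over a field of odd characteristic, the existence of a functor
is the overlap with \cite{QRSW}. Theorem \ref{one} holds over any ring and
before a homology theory is chosen, and it shows that the maps are invariants
of the unframed surface. Our proof is independent of \cite{QRSW}. The main
difficulty is that projectors sit between the frames of a movie, and
exchanging two saddles can replace a curve carrying a projector by a curve
which crosses it. We overcome this by a computation in the skein module of
the thickened surface.

The hypothesis of Theorem \ref{one} is sharp. Let $\A$ be the category of
$R$--modules, and let $\F_{\Kh}$ and $\F_{\rm Lee}$ be the Khovanov and Lee
functors.

\begin{Thm}\label{two}
Let $\alpha,\beta\in R$, and let $N$ contain a color $n\ge2$. The following
are equivalent.
\begin{enumerate}
\item $\F_{\Kh}(\br\cdot_{\alpha,\beta})$ extends to a monoidal functor
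$\Cob_N\to\Komh(\Komh(\A))$.
\item It has such an extension up to sign.
\item $\alpha$ is invertible and all colors in $N$ are admissible.
\end{enumerate}
\end{Thm}

The obstruction is the homology of a single Hopf link. It excludes every
choice of maps compatible with split unions, and not only the formulas of
\cite{Kho,BW}. We make no claim about functors which are not monoidal.

\begin{Cor}\label{three}
Khovanov's $n$--colored complex extends to a monoidal functor
\begin{itemize}
\item for all $n$, over $\Q$;
\item exactly for $n\le2$, over $\Z[1/2]$;
\item exactly for $n+1=ap^r$ with $0<a<p$, over a field of characteristic $p$.
\end{itemize}
Over $\FF_2$, Khovanov's maps can be completed by a splitting map to a
monoidal invariant of framed cobordisms if and only if $n=2^r-1$.
\end{Cor}

Finally, let $\Kk_{\alpha,\beta}$ denote the maps assigned to movies in
\cite[Section 4]{BW}, where $R=\Z[1/2]$.

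\begin{Thm}\label{four}
Conjecture 5 of \cite{BW} holds for $\F_{\rm Lee}\circ\Kk_{1,1}$ and fails for
$\F_{\Kh}\circ\Kk_{0,1}$.
\end{Thm}

By Theorem \ref{two}, no other monoidal choice of maps repairs this failure
in any color $n\ge2$.

\subsection{Plan of the paper}
Section \ref{bn} fixes signs and records the relations satisfied by cobordism
maps. In Section \ref{tl} we describe the colored bracket through the
Temperley--Lieb category. The functor $Z$ is constructed in Section
\ref{cob}, and the obstruction is found in Section \ref{obs}. Section
\ref{conj} treats the conjecture of Beliakova and Wehrli.

\section{Bar--Natan's bracket with signs and dots}\label{bn}

\subsection{Conventions}
We use the dotted version of Bar--Natan's category \cite{BN} over $R[h,t]$.
It corresponds to the Frobenius algebra $R[h,t][X]/(X^2-hX-t)$ with counit
$1\mapsto0$, $X\mapsto1$. Let $\Kobh$ be its homotopy category of bounded
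complexes, with morphisms of any topological degree. Let $\Kh(D)\in\Kobh$ be
the bracket of an oriented diagram $D$, with the usual shifts. The functors
$\F_{\Kh}$ and $\F_{\rm Lee}$ set $(h,t)=(0,0)$ and $(h,t)=(0,1)$. For
$R=\Z[1/2]$ and $h=0$, a dot is half of a handle and we recover the setting of
\cite{BW}.

Rational Lee homology has a canonical basis indexed by the orientations of the
link \cite{Lee}. Let $\s$ be the basis element of the given orientation,
normalized as in \cite{Sa}. By Sano's theorem \cite[Theorem 1 and Section
3]{Sa}, the signs of Bar--Natan's maps can be chosen so that the morphism
$\Kh(S)$ depends only on the isotopy class of the oriented cobordism $S$
relative to its boundary, and so that the following holds.
\begin{itemize}
\item[(P)] If $S$ has no closed component, then in rational Lee homology the
coefficient of $\s$ in $\Kh(S)\s$ is positive.
\end{itemize}
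We always use these signs.

\subsection{Dotted cobordisms}
The next lemma is well known up to signs.

\begin{lem}\label{rel}
The maps $\Kh(S)$ extend to oriented cobordisms with dots, and have the
following properties.
\begin{enumerate}
\item[(a)] They are isotopy invariant, dots move freely on their components,
and composition and split union are respected.
\item[(b)] A dot $x$ satisfies $x^2=hx+t$. A sphere bounding a ball disjoint
from the rest of $S$ can be erased. This gives a factor $0$ if it has no dot
and a factor $1$ if it has one dot.
\item[(c)] Suppose that an embedded $D^2\times[-1,1]$ meets $S$ in
$\partial D^2\times[-1,1]$, and let $S'$ be the compressed surface. Then
$\Kh(S)=(x_++x_--h)\Kh(S')$, where $x_\pm$ adds a dot on $D^2\times\{\pm1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Shade the regions of a diagram like a chessboard, the unbounded one being
white. At a point of the diagram, let $x$ act by $X$ if the region on the left
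is black, and by $h-X$ otherwise. Then $x^2=hx+t$, and $x\s=\s$ in Lee
homology.

The sum of the operators $X$ on the two sides of a crossing is homotopic to
$h$, the homotopy being the reversed saddle. Hence, up to homotopy, $x$ depends
only on the link component. It commutes with the elementary maps, because it
can be moved out of the disk in which a move takes place. So dots slide over
the components of a cobordism. No movie move involves a closed component, so
dots can be moved out of the way of each one, and invariance follows from
Sano's theorem. For elementary cobordisms, split unions are respected up to a
sign, which is $+$ by (P).

For (b) and (c), put the ball in standard position by an ambient isotopy. The
sphere becomes a birth followed by a death, and the neck becomes a saddle
followed by the opposite saddle. The two arcs at an oriented saddle have the
same shading on their left. The local relations of $\Kobh$ therefore give both
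formulas up to an overall sign. By (P), the two saddles act on $\s$ with a
positive coefficient, as does $x_++x_-$. Also by (P), the sphere decorated
with the projection $(1+x)/2$ has a positive value. So both signs are $+$.
\end{proof}

\section{The colored bracket and the Temperley--Lieb category}\label{tl}

\subsection{The complex $C_n$}
Let $\TL$ be the Temperley--Lieb category over $R$, in which a circle equals
$2$. Its objects are the integers $m\ge0$. We write $\cap_i$ and $\cup_i$ for
the cap and the cup at the points $i,i+1$, and put $e_i=\cup_i\cap_i$. The
reflection which exchanges source and target is denoted by $*$. Let
$\Kar(\TL)$ be the additive idempotent completion.

A Jones--Wenzl projector is an element $P_n\in\End(n)$ in which the identity
has coefficient $1$ and which satisfies $\cap_iP_n=0$ for all $i$. Such an
element is unique and idempotent, and $P_n^*=P_n$. In particular
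$P_n\cup_i=0$. By a theorem of Webster \cite[Theorem A.2]{EL}, see also
\cite[Theorem A]{Ha}, it exists if and only if $n$ is admissible.

A $k$--pairing is a set of $k$ disjoint pairs $\{i,i+1\}\subset\{1,\dots,n\}$.
Khovanov's complex $C_n$ has one copy of the object $n-2k$ in degree $k$ for
each $k$--pairing. The differential adds a pair and applies the corresponding
cap, with sign $-1$ to the number of pairs on its left.

\begin{lem}\label{split}
If $n$ is admissible, then the endomorphism of $C_n$ given by $P_n$ in degree
$0$ and by zero elsewhere is homotopic to the identity. Conversely, if $C_n$ is
homotopy equivalent in $\Kar(\TL)$ to a complex concentrated in degree $0$,
then $n$ is admissible.
\end{lem}

\begin{proof}
We first show that $\Hom^\bullet(C_n,m)$ is acyclic for $m<n$. For a diagram
$u:n\to m$, let $E(u)$ be the set of its arcs which join two adjacent source
points. This set is not empty. Composing with the caps of a pairing, we
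identify a basis of $\Hom^\bullet(C_n,m)$ with the set of pairs $(u,s)$ such
that $s\subset E(u)$. The differential removes one element of $s$. So the
complex is a direct sum of augmented chain complexes of simplices, and is
acyclic.

If $P_n$ exists, then $C_n=\operatorname{im}P_n\oplus C'$. Since $1-P_n$
factors through objects smaller than $n$, every term of $C'$ is a summand of a
direct sum of such objects. For $m<n$, the complex $\Hom^\bullet(C',m)$ is a
summand of an acyclic complex. Hence $\Hom^\bullet(C',C')$ is acyclic and $C'$
is contractible.

Conversely, let $f:C_n\to T$ and $g:T\to C_n$ be inverse equivalences, with $T$
in degree $0$. Then $\cap_igf=0$ for all $i$. In degree $0$, the map $1-gf$
factors through the differential, so the identity has coefficient $1$ in $gf$.
Thus $gf=P_n$.
\end{proof}

\subsection{Cables}\label{cables}
Let $D$ be a diagram with colors $\fn=(n_1,\dots,n_l)$. The strands of a cable
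of a component $K$ lie in a ribbon $K\times I$. They are numbered from left to
right and oriented alternately, the first one like $K$. A Temperley--Lieb
diagram $w$ gives an oriented cobordism $K\times w$ between cables. A closed
loop of $w$ gives a torus, which by Lemma \ref{rel} contributes the value $2$
of a sphere decorated with $2x-h$. As in \cite{GLW,HRW}, we obtain a
multilinear functor from $\TL^{l}$ to $\Kobh$.

The bracket $\br D$ is the image of $C_{n_1}\otimes\dots\otimes C_{n_l}$. This
is the bracket of \cite{BW} for one satisfactory choice of signs, and all such
choices give isomorphic complexes \cite[Lemma 2.1]{BW}. Its homological degree
$k$ will be called the \emph{cabling degree}. The term of cabling degree $0$ is
$\Kh(D^\fn)$, where $D^\fn$ is the full cable.

Let $x_i$ be the dot on the $i$--th strand of the cable of $K$. Joining the
sheets $i$ and $i+1$ of the identity cobordism by a tube gives the same surface
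as joining the two annuli of $e_i$ by a tube. Hence
\begin{equation}\label{tube}
x_i+x_{i+1}-h=x_ie_i+e_ix_i-he_i .
\end{equation}

For $h=0$, put $y_i=(-1)^ix_i$. This is the operator $X(K,i)$ of \cite{BW}. The
bracket $\br D_{\alpha,\beta}$ is obtained by replacing the cap at the pair
$\{i,i+1\}$ by $\cap_i(\alpha+\beta y_i)$. Here strands keep the numbers they
have in the full cable.

\begin{lem}\label{gauge}
If $\alpha$ is invertible, then
$\F_{\Kh}(\br D_{\alpha,\beta})\cong\F_{\Kh}(\br D)$, compatibly with split
unions.
\end{lem}

\begin{proof}
Define units $u_i\in R[x]/(x^2)$ by $u_1=1$ and
$u_iu_{i+1}=\alpha+(-1)^i\beta x$. At each pairing, multiply by the product of
the $u_i(x_i)$ over the unpaired strands of all components. Since
$\cap_ix_i=\cap_ix_{i+1}$, this intertwines the two differentials.
\end{proof}

\subsection{Rotating a cable}
The following lemma and its proof are adapted from the construction of the
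symmetric group action by Grigsby, Licata and Wehrli \cite{GLW}. It is needed
only for the last sentence of Theorem \ref{one}.

\begin{lem}\label{rotate}
Let $\theta$ be the isotopy of $D^\fn$ which turns the ribbon of a component
$K$ once about its core. Then $\Kh(\theta)=1$.
\end{lem}

\begin{proof}
It suffices to take $R=\Z$. Let $\tau_i$ be the isotopy exchanging the strands
$i$ and $i+1$ by a half turn. It permutes the orientations of the strands. But
Bar--Natan's complexes and Reidemeister maps depend on orientations only
through an overall shift, which is the same before and after $\tau_i$. So
$\tau_i$ gives an endomorphism of $\Kh(D^\fn)$, defined up to sign.

A movie for $\tau_i$ creates two crossings by an R2 move, carries one of them
around $K$ by R3 moves, and cancels the two by another R2 move. Let
$a,b\in\{0,1\}$ be the smoothings of the moving and the fixed crossing. We use
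the maps of \cite[Section 4.3]{BN}.

The R2 maps involve only the two states with $a+b=1$. In one state both
smoothings are parallel to $K$, and the maps are $\pm1$. In the other both are
turnbacks, and the maps are a saddle together with a birth or a death. The R3
maps obtained by resolving the moving crossing preserve $b$ and are triangular
with respect to $a$. Up to sign, their diagonal entries are the identity on the
parallel smoothing and a composition of two R2 maps on the other one.

Only these diagonal entries contribute to the composition. The first state
gives $\pm1$. The second gives a movie in which the old pair of strands is cut
and shrinks along $K$, while a new pair grows behind it. This is a movie for
$K\times e_i$. Thus $\tau_i=\pm1\pm e_i$.

In Lee homology, $\tau_i\s$ is a multiple of the basis element of another
orientation, whereas $\s$ has a positive coefficient in $e_i\s$ by (P). Hence
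$\tau_i=\pm(1-e_i)$. The elements $1-e_i$ of $\TL$ satisfy the Coxeter
relations of the symmetric group, and $\theta$ is a pure braid in the $\tau_i$.
Therefore $\Kh(\theta)=\pm1$, and (P) determines the sign.
\end{proof}

\section{Colored framed cobordisms}\label{cob}

\subsection{Layered surfaces}
Let $\Sigma$ be a compact connected oriented surface with an admissible color
$n$. Consider oriented dotted surfaces properly embedded in $\Sigma\times I$
whose boundary consists of $n$ fixed parallel copies of $\partial\Sigma$,
oriented alternately. Let $\mathcal S(\Sigma)$ be the $R[h,t]$--module spanned
by these surfaces, modulo isotopy and the relations (b) and (c) of Lemma
\ref{rel} applied inside $\Sigma\times I$. This is an oriented version of the
Bar--Natan skein module of Asaeda and Frohman \cite{AF}, whose method of
simplifying surfaces by compressions we follow.

Take disjoint circles $\gamma$ in the interior of $\Sigma$, with thin
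neighborhoods $\gamma\times[-1,1]$. We call the components of the complement of
these neighborhoods \emph{pieces}. A \emph{layered surface} is built as
follows.
\begin{itemize}
\item Over each piece we put some number of parallel sheets. This number is
$n$ if the piece meets $\partial\Sigma$.
\item Over each $\gamma\times[-1,1]$ we put $\gamma\times w_\gamma$, where
$w_\gamma\subset[-1,1]\times I$ is a Temperley--Lieb diagram connecting the
sheets on the two sides.
\end{itemize}
The sheets over each piece are oriented alternately, the first one like
$\Sigma$, and this orientation extends over $\gamma\times w_\gamma$. By
linearity we can insert any morphism of $\TL$ along $\gamma$. Morphisms inserted
along adjacent parallel circles compose as in $\TL$.

\begin{lem}\label{push}
Let $Y$ be a planar piece of a dotted layered surface $S$, with boundary
circles $b_0,\dots,b_r$. Suppose that two adjacent sheets over $Y$ are joined
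by an annulus along $b_0$. Then $S$ is a linear combination of dotted versions
of the following surface: delete these two sheets and the annulus, and join the
loose ends by a new annulus along each of $b_1,\dots,b_r$.

If the deleted part has no dots, then in every term one of the new annuli has
no dot. For $r=0$ this means that $S=0$.
\end{lem}

\begin{proof}
Let the sheets be $Y\times\{p\}$ and $Y\times\{q\}$, and let $Q$ be their union
with the annulus. No other part of $S$ enters the region $Y\times[p,q]$. If
$r=0$, then $Q$ is a sphere bounding this region, and we apply (b).

Otherwise, choose $r-1$ disjoint arcs with ends on $b_0$ which cut $Y$ into $r$
annuli, each containing one of $b_1,\dots,b_r$. The products of these arcs with
$[p,q]$ are compressing disks for $Q$. The compressions turn $Q$ into $r$ annuli
parallel to the $b_j\times[p,q]$. Each application of (c) adds at most one dot
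to a term, so at most $r-1$ of the $r$ annuli receive dots.
\end{proof}

\subsection{Projectors on a surface}
Let $\Sigma^\circ$ be the complement of an open collar of $\partial\Sigma$. A
\emph{planar system} is a set $\Gamma$ of disjoint circles in the interior of
$\Sigma^\circ$ which cuts $\Sigma^\circ$ into planar surfaces. It is a
\emph{cut system} if its complement is connected. We define
$$\omega(\Sigma,\Gamma)\in\mathcal S(\Sigma)$$
by taking $n$ sheets over every piece and inserting $P_n$ along every circle of
$\Gamma\cup\partial\Sigma^\circ$. Since $P_n^*=P_n$, the circles need not be
cooriented.

\begin{lem}\label{add}
If $\Gamma$ is a planar system and $\gamma$ is a further circle in
$\Sigma^\circ$ disjoint from it, then
$\omega(\Sigma,\Gamma\cup\{\gamma\})=\omega(\Sigma,\Gamma)$.
\end{lem}

\begin{proof}
The circle $\gamma$ divides a planar piece into two. Let $Y$ be one of them.
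Expand the projector along $\gamma$ into diagrams. The identity diagram gives
$\omega(\Sigma,\Gamma)$. Any other diagram joins two adjacent sheets over $Y$,
so Lemma \ref{push} applies. Every remaining boundary circle of $Y$ is adjacent
to a projector. In each resulting term, one of these projectors is composed
with an undotted cap or cup, and so the term vanishes.
\end{proof}

\begin{lem}\label{mcg}
Let $\Gamma$ be a cut system, and let $\phi$ be an orientation preserving
diffeomorphism of $\Sigma$ which is the identity near the collar. Then
$\omega(\Sigma,\phi(\Gamma))=\omega(\Sigma,\Gamma)$.
\end{lem}

\begin{proof}
Call a dotted layered surface \emph{standard} if diagrams are inserted only
along $\partial\Sigma^\circ$. We claim that every dotted layered surface $S$
with diagrams along $\Gamma\cup\partial\Sigma^\circ$ is a linear combination of
standard ones.

There is only one piece $Y$ in $\Sigma^\circ$, and we argue by induction on the
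number $m$ of sheets over it. Closed loops in the diagrams give tori, which can
be replaced by scalars. The diagrams along $\Gamma$ are endomorphisms of $m$. If
all of them are identities, then $S$ is standard. Otherwise one of them joins
two adjacent sheets over $Y$. We apply Lemma \ref{push} and absorb the new annuli
into the neighboring diagrams. This expresses $S$ through surfaces of the same
kind with $m-2$ sheets over $Y$, and proves the claim.

The diffeomorphism $\phi\times\mathrm{id}$ acts linearly on $\mathcal S(\Sigma)$.
It carries a standard surface to itself, and moves each dot within its sheet.
By the claim, it fixes $\omega(\Sigma,\Gamma)$. On the other hand, it takes
$\omega(\Sigma,\Gamma)$ to $\omega(\Sigma,\phi(\Gamma))$.
\end{proof}

\begin{prop}\label{omega}
The element $\omega(\Sigma)=\omega(\Sigma,\Gamma)$ does not depend on the planar
system $\Gamma$.
\end{prop}

\begin{proof}
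Form the graph whose vertices are the pieces in $\Sigma^\circ$ and whose edges
are the circles of $\Gamma$. Delete from $\Gamma$ the edges of a spanning tree.
Planar surfaces glued along a tree form a planar surface, so the remaining
circles are a cut system. By Lemma \ref{add}, it defines the same element as
$\Gamma$. By the classification of surfaces, any two cut systems are related by
a diffeomorphism as in Lemma \ref{mcg}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{one}}
Let $\Sigma$ be a colored framed cobordism from $D$ to $D'$. Its framing gives an
embedding of $\Sigma\times I$ into $\R^3\times[0,1]$ which extends the ribbons of
$D$ and $D'$. By Lemma \ref{rel}, the assignment $S\mapsto\Kh(S)$ is well defined
and multilinear on the modules $\mathcal S(\Sigma_c)$ of the components. We
evaluate it on the elements $\omega(\Sigma_c)$ and obtain
$$z(\Sigma):\Kh(D^{\fn})\longrightarrow\Kh(D'^{\,\fn'}).$$
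Let $P$ and $P'$ be the products of the projectors of the components of $D$ and
$D'$. Then $z(\Sigma)=P'z(\Sigma)P$, and the differential of $\br{D'}$ kills $P'$.
Hence there is a chain map
$$Z(\Sigma):\br D\longrightarrow\br{D'}$$
equal to $z(\Sigma)$ in cabling degree $0$ and to zero in the other degrees. Every
surface occurring in $\omega(\Sigma_c)$ has Euler characteristic
$n_c\chi(\Sigma_c)$, which gives the topological degree.

A framed isotopy carries the thickening $\Sigma\times I$ along, and takes planar
systems to planar systems. So $Z(\Sigma)$ is an isotopy invariant by Proposition
\ref{omega} and Lemma \ref{rel}(a).

Suppose that $\Sigma=\Sigma_2\circ\Sigma_1$. Planar systems on $\Sigma_1$ and
$\Sigma_2$, together with the components of the middle link, form a planar system
on $\Sigma$. The two projectors on either side of such a component compose to one.
Therefore $Z(\Sigma)=Z(\Sigma_2)Z(\Sigma_1)$. For the identity cobordism we have
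$z=P$, so $Z$ is homotopic to the identity by Lemma \ref{split}. Compatibility with
split unions follows from Lemma \ref{rel}(a).

Finally, two framings which agree on $\partial\Sigma$ differ by a map
$(\Sigma,\partial\Sigma)\to(S^1,1)$. Up to homotopy, they therefore differ by full
twists across finitely many disjoint circles. It is enough to treat one circle $K$.
Circles in $\R^4$ are unknotted, and a nonzero normal vector field along a circle is
unique up to homotopy. After an ambient isotopy, we can thus assume that $K$ lies in
a regular level and that $\Sigma$ is vertical near this level. The twist then inserts
the factor $P\Kh(\theta)^{\pm1}P$ at this level, and this equals $P$ by Lemma
\ref{rotate}.
\hfill$\Box$

\begin{rem}\label{agree}
If $\Sigma$ is an elementary cobordism, its components are planar and we may take
$\Gamma=\emptyset$. Then $z(\Sigma)=P'\Kh(\Sigma^\fn)P$, where $\Sigma^\fn$ is the
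cable of $\Sigma$. By Lemma \ref{split}, any chain map $f:\br D\to\br{D'}$ is
homotopic to $P'fP$. So $f$ is homotopic to $Z(\Sigma)$ whenever its component in
cabling degree $0$ is $\Kh(\Sigma^\fn)$. Khovanov's maps for Reidemeister moves,
births, deaths and merging saddles all have this component.
\end{rem}

\section{The obstruction}\label{obs}

In this section $h=t=0$. We write $H^{i,j}$ for Khovanov homology in homological
degree $i$ and topological degree $j$, and $H^i$ for the sum over $j$.

\subsection{Cables of a framed unknot}
Let $U$ be the unknot with framing $+1$. Its cable $U^m$ is the closure of the
positive full twist on $m$ strands, with alternating orientations. For even $m$, its
top homology was computed by Sto\v si\'c \cite{St}; see also \cite{MN}. We need
generators over $\Z$, so we give a direct proof. It rests on the idea, used by
Rozansky \cite{Ro}, of pulling turnbacks through a full twist.

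\begin{lem}\label{unknot}
Over $\Z$, and over any field, the following hold.
\begin{enumerate}
\item $H^i(U^m)=0$ for $i>0$.
\item $H^{0,j}(U^{2l})=0$ for $j>0$.
\item The map $\Hom_{\TL}(0,2l)\to H^{0,0}(U^{2l})$ given by $w\mapsto\Kh(U\times w)(1)$
is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
By (1) and the universal coefficient theorem, it suffices to work over $\Z$. We prove
(1) by induction, the cases $m\le1$ being clear. At the same time we show that, for
$m\ge2$, the group $H^0(U^m)$ is spanned by the images of $H^0(U^{m-2})$ under the maps
$\cup_i$ and $x_i\cup_i$. We ignore the topological grading for the moment.

Let $m\ge2$, and let $B$ be the Bar--Natan complex of the full twist, shifted according
to the alternating orientation. The identity tangle $\mathbf 1$ occurs only as the
all--zero smoothing. This lies in negative degree, because some crossings are negative.
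After delooping, each $B^d$ with $d\ge0$ is thus a direct sum of crossingless matchings
$a\ne\mathbf1$.

The complex $\Hom^\bullet(a,B)$ is the Khovanov complex of the closure of $a^*B$. This
link is the satellite of $U$ whose pattern is the annular closure of $a^*$. For
$a\neq\mathbf1$, it is the split union of an unlink and a cable $U^{m'}$ with $m'<m$.
By induction,
\begin{equation}\label{vanish}
H^i\Hom^\bullet(B^d,B)=0\qquad\text{for } i>0,\ d\ge0.
\end{equation}

Let $d$ be the top degree of $B$, and suppose $d>0$. By \eqref{vanish}, the identity of
$B^d$ is a coboundary, so the last differential is split surjective. In the idempotent
completion we can remove a contractible summand. The new top term is a summand of
$B^{d-1}$, so \eqref{vanish} applies to it as well. Repeating this step, we replace $B$
by an equivalent complex $B'$ in degrees $\le0$, with $B'^0$ a summand of $B^0$. Since
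$H^i(U^m)=H^i\Hom^\bullet(\mathbf1,B')$, this proves (1).

A class in $H^0(U^m)$ is represented by a morphism $\mathbf1\to B'^0$, and hence by a sum
of compositions $\mathbf1\to a\to B'^0$ with $a\ne\mathbf1$. The second factor is a
cocycle, because $0$ is the top degree. The matching $a$ has an arc joining two adjacent
source points $i,i+1$. Composition with the saddle $\mathbf1\to e_i$ gives a map
$\Hom(e_i,a)\to\Hom(\mathbf1,a)$. It merges the small circle formed by this arc into
another circle, so it is surjective.

Consequently $H^0(U^m)$ is spanned by the images, under these saddles, of the groups
$H^0\Hom^\bullet(e_i,B)$. Such a group is $H^0$ of the split union of $U^{m-2}$ and an
unknot. It is spanned by the images of $H^0(U^{m-2})$ under the birth and the dotted
birth of that unknot. The birth followed by the saddle is the annulus $\cup_i$. This
completes the induction.

It follows that $H^0(U^{2l})$ is spanned by dotted cup diagrams. Annuli have degree $0$
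and dots have degree $-2$, which gives (2) and the surjectivity in (3).

For injectivity, we compose with cap diagrams. The resulting matrix has the entries
$2^{c(w,w')}$, where $c(w,w')$ is the number of loops in $w^*w'$. It is the Gram matrix of
the vectors in $(\R^2)^{\otimes2l}$ obtained by placing $v_+\otimes v_-+v_-\otimes v_+$ on
each cup, for an orthonormal basis $v_\pm$. These vectors have distinct lexicographic
leading terms. So the matrix is nonsingular.
\end{proof}

\subsection{The Hopf link}
Let $R=\FF$ be a field. Given $\F_{\Kh}(\br D_{\alpha,\beta})$, take first the homology of
each cable and then the homology with respect to the cabling differential. We denote the
result by $\HH^{k,i}(D)$, where $k$ is the cabling degree and $i$ is the homological degree
of the cables.

Let $L$ be the Hopf link formed by two parallel copies of $U$, each with framing $+1$ and
color $n$. Orient it so that its full cable is $U^{2n}$. This means that the two components
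are parallel for even $n$ and antiparallel for odd $n$. Let $L^!$ be the mirror image of $L$
with reversed orientation.

\begin{prop}\label{hopf}
Let $n\ge2$, and suppose that $\alpha=0$ or that $n$ is not admissible over $\FF$. Then there
is $k_0>0$ with the following properties.
\begin{enumerate}
\item $\HH^{k_0,0}(L)\ne0$.
\item $\HH^{k,i}(L)=0$ if $k>k_0$ or $i>0$.
\item $\HH^{k,i}(L^!)=0$ if $k<0$ or $i<0$.
\end{enumerate}
\end{prop}

\begin{proof}
All cables occurring in the bracket of $L$ have the form $U^{2l}$. The conditions involving
$i$ therefore follow from Lemma \ref{unknot}(1) and the duality between the Khovanov
homologies of a link and its mirror image. Negative cabling degrees do not occur.

Suppose first that $\alpha=0$. Let $k_0=2\lfloor n/2\rfloor$ be the top cabling degree. The
cables in this degree have $H^{0,0}\ne0$, by Lemma \ref{unknot}(3). The cabling differential
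lowers the topological degree by $2$. By Lemma \ref{unknot}(2), it does not reach these
classes.

Now suppose that $\alpha\ne0$, so that $n$ is not admissible. By Lemma \ref{gauge} we may take
$(\alpha,\beta)=(1,0)$. Note that $C_n$ is isomorphic to its left--right reflection. By Lemma
\ref{unknot}(3), the groups $H^{0,0}$ of the cables form the complex
\begin{equation}\label{homcx}
\Hom^\bullet_{\TL}(0,C_n\otimes C_n)\cong\Hom^\bullet_{\TL}(C_n^*,C_n).
\end{equation}
Here $\otimes$ is juxtaposition, $C_n^*$ lies in degrees $\le0$, and the isomorphism bends the
first factor down.

The category $\Kar(\TL)$ is Krull--Schmidt, and every object $T$ in it is isomorphic to $T^*$.
To see the latter, let $T$ be indecomposable. Write it as the image of a primitive idempotent
$e\in\End(m)$ with $m$ minimal. Then $e$ does not factor through smaller objects, so the identity
has coefficient $1$ in both $e$ and $e^*$. Hence $\End(m)e$ and $\End(m)e^*$ are projective covers
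of the same one--dimensional module, and $T\cong T^*$.

Removing contractible summands, we replace $C_n$ by an equivalent complex $M$ whose differentials
lie in the radical of the category. By Lemma \ref{split}, its top degree $d$ is positive. The
complex \eqref{homcx} is equivalent to $\Hom^\bullet(M^*,M)$. The top term of the latter is
$\Hom((M^d)^*,M^d)$, in degree $2d$. This term contains an isomorphism, while all coboundaries lie
in the radical. So $\HH^{2d,0}(L)\neq0$. (This argument is familiar from the study of algebras
with a duality; compare \cite{MO}.)

Finally, $\HH(L)$ can be computed from $M\otimes M$, so it vanishes for $k>2d$. We take $k_0=2d$.
\end{proof}

For example, if $n=2$, the last differential of \eqref{homcx} closes a cup with a cap. It is
multiplication by $\pm2$, and vanishes over $\FF_2$.

\subsection{\bf Proof of Theorem \ref{two}}
Condition (3) implies (1) by Theorem \ref{one} and Lemma \ref{gauge}. Clearly (1) implies (2).

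Suppose that (2) holds and (3) fails. Choose a maximal ideal of $R$ containing either $\alpha$ or
a binomial coefficient $\binom nk$ with $n\in N$. Let $\FF$ be the residue field. Then Proposition
\ref{hopf} applies over $\FF$ to some $n\in N$. Tensoring with $\FF$ and taking homology twice, we
obtain maps $Z(\Sigma)$ on $\HH$. They preserve the total degree $k+i$, and they respect
identities, compositions and split unions up to sign.

Bending the product cobordism of $L$ gives colored framed cobordisms
$$\eta:\emptyset\to L^!\amalg L,\qquad \epsilon:L\amalg L^!\to\emptyset$$
such that $(\epsilon\amalg1_L)\circ(1_L\amalg\eta)$ is isotopic to $1_L$. Write
$Z(\eta)(1)=\sum_r f_r\otimes v_r$, with homogeneous elements $f_r\in\HH(L^!)$ and $v_r\in\HH(L)$
of opposite total degrees. For every $v\in\HH(L)$ we get
$$v=\pm\sum_r Z(\epsilon)(v\otimes f_r)\,v_r .$$
So the $v_r$ span $\HH(L)$. By Proposition \ref{hopf}(3), the $f_r$ have total degree $\ge0$.
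Hence $\HH(L)$ is concentrated in total degrees $\le0$. This contradicts Proposition
\ref{hopf}(1).
\hfill$\Box$

\begin{rem}
Beliakova and Wehrli asked for a bicomplex lifting the bracket, a question studied by Ito
\cite{It}. Passing to such a bicomplex cannot remove the obstruction. Its spectral sequence has
$E_2=\HH$ and differentials of bidegree $(r,1-r)$ with $r\geq2$. By Proposition \ref{hopf}(2), the
group $\HH^{k_0,0}(L)$ survives. The argument above then applies to the total homology.
\end{rem}

\subsection{\bf Proof of Corollary \ref{three}}
The colors $0$ and $1$ are always admissible, and over $\Q$ all colors are. For $n\ge3$, the numbers
$n$ and $\binom n2$ are not both powers of $2$, so the admissible colors over $\Z[1/2]$ are $0,1,2$.
By Lucas' theorem, $n$ is admissible in characteristic $p$ if and only if all its base $p$ digits
after the leading one equal $p-1$. This is the condition $n+1=ap^r$ with $0<a<p$. Now apply Theorems
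\ref{one} and \ref{two}.

For $n=2^r-1$ over $\FF_2$, Remark \ref{agree} shows that $Z$ completes Khovanov's maps. For the
other colors no monoidal completion exists, even on homology, because the proof of Theorem \ref{two}
uses only the maps on $\HH$.
\hfill$\Box$

\section{The conjecture of Beliakova and Wehrli}\label{conj}

Let $R=\Z[1/2]$ and $h=0$. We recall what is needed about the maps $\Kk_{\alpha,\beta}$. For a
component of color $n$, put
$$\varphi=\sum_{j=0}^n\ \prod_{i\le j}\frac{\alpha-\beta y_i}2\ \prod_{i>j}\frac{\alpha+\beta y_i}2 .$$
In \cite[Section 4.1]{BW} this sum is printed as starting at $j=1$. We use the range which appears in
the proof of \cite[Theorem 4]{BW}. That theorem says that, in the two cases of the conjecture, the
maps assigned to elementary cobordisms are chain maps.

In cabling degree $0$, and up to sign, the map of an elementary cobordism $\Sigma$ is
$\Kh(\Sigma^\fn)$. For a birth or a death it is in addition multiplied by the operator $\varphi$ of
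the circle which appears or disappears.

\begin{lem}\label{lee}
Let $\alpha=\beta=1$ and $t=1$, and let $\Phi$ be the product of the operators $\varphi$ over the
components of $D$. The endomorphism of $\F_{\rm Lee}(\br D_{1,1})$ given by $\Phi$ in cabling degree
$0$ and by zero elsewhere is homotopic to the identity.
\end{lem}

\begin{proof}
As in \cite{BM}, we work in the idempotent completion. The $y_i$ are commuting involutions. Put
$\pi_i^\pm=(1\pm y_i)/2$ and $q_i=\pi_i^+\pi_{i+1}^-$. Since $\cap_iy_i=-\cap_iy_{i+1}$, the edge maps
of the bracket are $\pm2\cap_iq_i$.

A torus has value $2$ and a dotted torus has value $0$, so $\cap_iq_i\cup_i=1$. On the image of $q_i$
the operators $x_i$ and $x_{i+1}$ equal the same sign, so \eqref{tube} gives $q_ie_iq_i=q_i$. Hence
$\cap_i$ restricts to an isomorphism from the image of $q_i$ onto the next term.

Decompose each term into simultaneous eigenspaces of the $y_i$. Label an eigenspace by its signs on the
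unpaired strands, together with the signs $(+,-)$ on each pair. The differential preserves these labels.
The summand with a given label is a cube of isomorphisms, with one direction for each occurrence of
adjacent signs $(+,-)$. It is contractible unless there is no such occurrence. In that case the label on
each component has the form $(-,\dots,-,+,\dots,+)$, and the summand lies in cabling degree $0$. The
projection onto the sum of these summands is $\Phi$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{four}}
Let $f$ be the map which $\F_{\rm Lee}\circ\Kk_{1,1}$ assigns to a movie of a framed cobordism
$\Sigma:D\to D'$. Let $f^0$ be its component in cabling degree $0$. By Lemma \ref{lee}, $f$ is homotopic
to the map concentrated in that degree and equal there to $\Phi'f^0\Phi$.

Up to sign, $\Phi'f^0\Phi$ is the map of the cable $\Sigma^\fn$ with a copy of $\varphi$ at every birth,
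every death and every boundary circle. Each component of $\Sigma$ receives at least one copy. Now
$\varphi$ is an idempotent polynomial in the dots, and dots slide over the sheets. So this is the map of
$\Sigma^\fn$ with exactly one copy of $\varphi$ for each component of $\Sigma$. By Lemma \ref{rel}(a), it
depends only on the framed isotopy class of $\Sigma$. This proves the conjecture for
$\F_{\rm Lee}\circ\Kk_{1,1}$.

For $\F_{\Kh}\circ\Kk_{0,1}$, let $D$ be the crossingless unknot of color $1$. Its bracket is $\Kh(D)$ in
cabling degree $0$. For this color $\varphi=y_1/2-y_1/2=0$. A birth followed by a saddle merging the new
circle into $D$ therefore induces the zero map. If the sum defining $\varphi$ starts at $j=1$, it induces a
multiple of the dot instead. In neither case is the map $\pm1$, although the cobordism is isotopic to the
identity.
\hfill$\Box$

\end{document}
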